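# Sharp quadratic discrepancy estimates for metric balls on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the minimal quadratic discrepancy of $N$ points with respect to the balls of the two standard distances on the Heisenberg group $\mathbb H^n$. For Korányi balls the order is $N^{1-\frac1{2n+1}}$. For Carnot–Carathéodory balls it is the strictly smaller $N^{1-\frac{4n+3}{(4n+1)(2n+2)}}$. The lower bounds hold for every upper Ahlfors regular probability measure, and they are attained for every smooth compactly supported one. The first result extends to a class of norms that exists on every homogeneous group, and the second to all groups of Heisenberg type.

## 1. Introduction

A finite set of points cannot reproduce a continuous measure exactly, and discrepancy theory measures the error by counting the points in a family of test sets. Roth [17] proved the first mean square lower bound, for boxes. For balls, the model result is due to Beck [1] and Montgomery [16], after earlier work of Schmidt [18].

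**Theorem 1.** *Let $d\geqslant2$. There exists $c>0$ such that, for all $x_1,\dots,x_N\in\mathbb T^d$,*
$$\int_0^{1/2}\int_{\mathbb T^d}\Big|\sum_{j=1}^N\chi_{B(x,\rho)}(x_j)-N|B(x,\rho)|\Big|^2dx\,d\rho\geqslant cN^{1-\frac1d}.$$

This estimate is sharp. It has analogues for Ahlfors regular measures on $\mathbb R^d$ [6] and for two-point homogeneous spaces [19]. In sub-Riemannian geometry the topological dimension $d$ differs from the Hausdorff dimension $Q$, and it is not clear what should replace the exponent. The general theory of metric measure spaces [5] only gives upper bounds, of order $N^{1-1/Q}$.

Brandolini, Monguzzi and Monti [7] began the study of this question on $\mathbb H^n$, where $d=2n+1$ and $Q=2n+2$. Testing with the cylinders $\{|z|\leqslant\rho,\ |t|\leqslant\rho^2\}$, they obtained the lower bound $N^{1-1/(Q-2)}$ and the upper bound $N^{1-1/Q}$. They pointed to Korányi balls as the geometrically natural test sets and left that problem open. We know of no earlier lower bound for metric balls in this setting; for the related lattice point problem see [10, 15]. Here we solve the problem for Korányi balls and for Carnot–Carathéodory balls.

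We need some definitions. A *homogeneous group* is a nilpotent Lie group $G=\mathbb R^d$, $d\geqslant2$, written in exponential coordinates, on which the dilations $D_\rho=\operatorname{diag}(\rho^{a_1},\dots,\rho^{a_d})$, $a_i\geqslant1$, are automorphisms. Thus $x^{-1}=-x$, Lebesgue measure is bi-invariant, and $Q=\sum a_i$. A *homogeneous norm* is a continuous function $h\geqslant0$, vanishing only at $0$, with $h(x^{-1})=h(x)$ and $h(D_\rho x)=\rho h(x)$. We put $B_\rho=\{h\leqslant\rho\}$. For a finite signed measure $\sigma$ and a probability measure $\mu$, let
$$\mathcal E(\sigma)=\int_0^1\int_G|\sigma(gB_\rho)|^2\,dg\,d\rho,\qquad 
\Delta_N(\mu)=\inf_{x_1,\dots,x_N\in G}\mathcal E\Big(\sum_{j=1}^N\delta_{x_j}-N\mu\Big).$$
This is the normalization of [7]. The hypothesis made there, $\mu(gB_\rho)\leqslant C\rho^Q$, means that $\mu$ has a bounded density. We only need a density in $L^2$.

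A group of *Heisenberg type* [14] is $\mathbb R^m\times\mathbb R^p$, $p\geqslant 1$, with the law
$$(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12[z,z']\big).$$
The bracket is skew-symmetric, and the maps defined by $J_\lambda z\cdot z'=\lambda\cdot[z,z']$ satisfy $J_\lambda^2=-|\lambda|^2I$. Here $D_\rho(z,t)=(\rho z,\rho^2t)$, $d=m+p$, $Q=m+2p$ and $p\leqslant m-1$. The group $\mathbb H^n$ is the case $m=2n$, $p=1$.

We call a homogeneous norm *nondegenerate* if it is smooth away from $0$ and its left-invariant gradient is an injective immersion of the sphere $\{h=1\}$ into $\mathbb R^d$. For norms on Euclidean space this means that the sphere has positive curvature. The Korányi norms $(|z|^4+c|t|^2)^{1/4}$ on groups of Heisenberg type are nondegenerate. So are the Hebisch–Sikora norms [12], which define distances on every homogeneous group (Lemma 6).

**Theorem 2.** *Let $h$ be a nondegenerate norm on a homogeneous group of topological dimension $d$, and let $\mu$ be a probability measure with density in $L^2$.*

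*(i) There exists $c>0$ such that $\Delta_N(\mu)\geqslant cN^{1-1/d}$ for every $N$.*

*(ii) If $\mu$ has compact support, there exists $C$ such that $\Delta_N(\mu)\leqslant CN^{1-1/d}$ for every $N$.*

Thus the homogeneous dimension plays no role for these norms. The intrinsic distance behaves differently.

**Theorem 3.** *Let $h$ be the Carnot–Carathéodory norm on a group of Heisenberg type, let $\mu$ be a probability measure with density in $L^2$, and put*
$$\beta=\frac{2d+1}{(2m+1)Q}.$$

*(i) There exists $c>0$ such that $\Delta_N(\mu)\geqslant cN^{1-\beta}$ for every $N$.*

*(ii) If the density is smooth and compactly supported, there exists $C$ such that $\Delta_N(\mu)\leqslant CN^{1-\beta}$ for every $N$.*

Observe that $\beta-\frac1d=\frac{p(2p-1)}{d(2m+1)Q}>0$. Hence two bi-Lipschitz equivalent homogeneous distances can have different discrepancy exponents. On $\mathbb H^1$ the order is $N^{2/3}$ for Korányi balls and $N^{13/20}$ for Carnot–Carathéodory balls. We make no claim about degenerate smooth norms, nor about the upper bound in Theorem 3 for rough densities.

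Let us explain where $\beta$ comes from. A Carnot–Carathéodory sphere is never tangent to the horizontal distribution. Replace $\mu$ by stacks of horizontal discs of radius $M^{-1/2}$, with vertical spacing $1/M$. Large spheres cross the discs transversally and hardly detect the change. The error comes from radii near $M^{-1/2}$, and it has size $N^2M^{-Q-1/2}$. Sampling the discs at spacing $1/L$ uses $N=L^mM^p$ points and costs $N/L$. The two errors are equal when $L=N^\beta$.

The lower bounds do not use the group Fourier transform. We regard the discrepancy as a Radon transform over spheres and invert it at each dyadic Euclidean frequency. Nondegeneracy is a form of Guillemin's Bolker condition [11]. The points enter through the positivity argument of Cassels and Montgomery [16]. For Theorem 3 we average that argument over tilted boxes, adapting the use of rotated rectangles in the plane by Brandolini and Travaglini [8]; see also [3, 4]. The final step of both upper bounds is jittered sampling [2, 5].

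Sections 2 and 3 collect preliminary facts on convolutions and on spheres. Sections 4 and 5 prove the lower and the upper bounds. Each of them relies on one analytic estimate, and these two estimates are proved in Sections 6 and 7.

We write $X\lesssim Y$ for $X\leqslant CY$, and $X\approx Y$ when also $Y\lesssim X$. Constants may depend on $G$, $h$, $\mu$ and fixed auxiliary functions, but never on the points, on $N$, or on the scale parameters. The Euclidean norm is $|\cdot|$.

## 2. Convolutions at small scales

Group convolution is $\sigma*k(g)=\int k(x^{-1}g)\,d\sigma(x)$, so that $\sigma(gB_\rho)=\sigma*\chi_{B_\rho}(g)$. We have $\|F*k\|_2\leqslant\|F\|_2\|k\|_1$. If $\tilde l(x)=\overline{l(x^{-1})}$, then
$$\langle\sigma*k*\tilde l,\sigma\rangle=\langle\sigma*k,\sigma*l\rangle.$$
We write $\star$ for Euclidean convolution, $\widehat\phi(\zeta)=\int\phi(y)e^{-i\zeta\cdot y}dy$ for the Euclidean Fourier transform, and $\phi_R(y)=R^d\phi(Ry)$ for the *isotropic* dilate.

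Let $\sigma$ be a finite signed measure. For a compact symmetric neighbourhood $U$ of $0$, put
$$e(U)=e_\sigma(U)=|U|^{-1}\big\||\sigma|*\chi_U\big\|_2<\infty .$$
We also put $U_R=\{|y|\leqslant1/R\}$ and $e(R)=e(U_R)$. Since $\chi_V\leqslant|U|^{-1}\chi_U*\chi_{UV}$,
$$e(V)\leqslant\frac{|UV|}{|V|}\,e(U).\tag{2.1}$$
In particular $e(R')\lesssim e(R)$ for $1\leqslant R'\leqslant R$.

We write $k=O_R(\varepsilon)$ if $|k(y)|\leqslant C_K\,\varepsilon R^d(1+R|y|)^{-K}$ for every $K$.

By a *majorant* on a Euclidean space we mean a Schwartz function $\varphi\geqslant0$ such that $\varphi\geqslant1$ on $\{|y|\leqslant3\}$ and $\widehat\varphi$ is supported in the unit ball. An example is a multiple of the squared Fourier transform of an even nonnegative bump supported in $\{|\zeta|\leqslant1/4\}$.

**Lemma 4.** *Let $R\geqslant1$.*

*(i) If $k=O_R(1)$, then $\big\||\sigma|*|k|\big\|_2\lesssim e(R)$ and $\big\langle|\sigma|*|k|,|\sigma|\big\rangle\lesssim e(R)^2$.*

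*(ii) If $k,l=O_R(1)$, then $k*l=O_R(1)$. If $\phi,\psi$ are Schwartz functions, then*
$$\phi_R*\psi_R=(\phi\star\psi)_R+O_R(R^{-1/2}).$$

*(iii) Let $\phi$ be a Schwartz function with $\widehat\phi=1$ on the unit ball. Let $\sigma=\omega-F$, where $\omega\geqslant0$ and $0\leqslant F\in L^2$. If $R$ exceeds a constant depending only on $G$ and $\phi$, then*
$$e(R)\lesssim\|\sigma*\phi_R\|_2+\|F\|_2 .$$

*Proof.* The rescaled law $x\circ y=R\big((x/R)(y/R)\big)$ is polynomial. For some $s$ depending only on $G$,
$$|x\circ y-x-y|\lesssim R^{-1}(1+|x|+|y|)^s,\qquad 1+|x\circ y|\lesssim(1+|x|)^s(1+|y|)^s.\tag{2.2}$$

(i) By (2.2), the function $k^\sharp(y)=\sup_{u,v\in U_R}|k(uyv)|$ is $O_R(1)$, so $\|k^\sharp\|_1\lesssim1$. Moreover
$$|k|\leqslant|U_R|^{-2}\,\chi_{U_R}*k^\sharp*\chi_{U_R}.$$
Both claims follow from Young's inequality.

(ii) The first claim follows from the second inequality in (2.2), applied to $y=x\circ((-x)\circ y)$. Next,
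$$\phi_R*\psi_R(y/R)=R^d\int\phi(x)\,\psi\big((-x)\circ y\big)\,dx .$$
By (2.2), the difference $\phi_R*\psi_R-(\phi\star\psi)_R$ is at most $CR^{d-1}(1+R|y|)^s$. It is also $O_R(1)$. We take the geometric mean of these two bounds.

(iii) Let $\varphi$ be a majorant. Since $|\sigma|\leqslant\sigma+2F$, we have $e(R)\lesssim\|\sigma*\varphi_R\|_2+\|F\|_2$. Also $\varphi=\phi\star\varphi$, so (i) and (ii) give
$$\|\sigma*\varphi_R\|_2\lesssim\|\sigma*\phi_R\|_2+R^{-1/2}e(R).$$
For large $R$ the last term can be absorbed. ∎

## 3. The geometry of the spheres

The left- and right-invariant gradients of $h$ are
$$\nabla h(x)=\partial_y\big|_{y=0}h(xy),\qquad\widetilde\nabla h(x)=\partial_y\big|_{y=0}h(yx).$$
We call an open set *regular* if $h$ is smooth on it and $\Theta=(h,\nabla h)$ is an injective immersion of it into $\mathbb R^{1+d}$.

### 3.1. Nondegenerate norms

Let $\mathsf A=\operatorname{diag}(a_1,\dots,a_d)$, and let $\partial h$ be the Euclidean gradient. Euler's identity reads $\partial h(x)\cdot\mathsf Ax=h(x)$.

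**Lemma 5.** *If $h$ is nondegenerate, then $G\setminus\{0\}$ is regular. On each sphere $\{h=\rho\}$, the vector $\widetilde\nabla h$ does not vanish and takes every direction.*

*Proof.* Since $\nabla h(D_\rho x)=\rho D_\rho^{-1}\nabla h(x)$, the map $\nabla h$ is an injective immersion of every sphere. Together with $\partial h\ne0$, this gives regularity.

We have $\widetilde\nabla h(x)=\Lambda(x)\partial h(x)$, where $\Lambda(x)$ is an invertible matrix, smooth in $x$, and $\Lambda(0)=I$. The fields $\Lambda(sx)\partial h(x)$, $0\leqslant s\leqslant 1$, join $\widetilde\nabla h$ to $\partial h$ without vanishing. The segment from $\partial h(x)$ to $x$ also avoids $0$, because both vectors have positive inner product with $\mathsf Ax$. Thus $\widetilde\nabla h$ is homotopic to the inclusion of the sphere in $\mathbb R^d\setminus\{0\}$, which is a homotopy equivalence. A map that misses a ray is null-homotopic, so every direction is attained. ∎

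**Lemma 6.** *The Korányi norms on a group of Heisenberg type are nondegenerate. On any homogeneous group, the homogeneous norm with unit ball $\{|x|\leqslant\varepsilon\}$ is nondegenerate for small $\varepsilon$.*

The norms in the second statement are those of Hebisch and Sikora, who proved that they are subadditive for small $\varepsilon$ [12].

*Proof.* On the Korányi unit sphere,
$$4\nabla h(z,t)=\big((4|z|^2I+cJ_t)z,\ 2ct\big).$$
This vector determines $t$, and hence $|z|$. The matrix $4|z|^2I+cJ_t$ is invertible, so the vector also determines $z$. Suppose that a tangent vector $(\dot z,\dot t)$ is annihilated by the differential. Then $\dot t=0$, and tangency gives $z\cdot\dot z=0$. Hence $(4|z|^2I+cJ_t)\dot z=0$, and $\dot z=0$.

In the second case, $\partial h(x)=x/(\mathsf Ax\cdot x)$ when $|x|=\varepsilon$. As $\varepsilon\to0$, the map $y\mapsto\varepsilon\nabla h(\varepsilon y)$ therefore converges in $C^1(S^{d-1})$ to the embedding $y\mapsto y/(\mathsf Ay\cdot y)$. Embeddings of a compact manifold form a $C^1$-open set. ∎

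### 3.2. The Carnot–Carathéodory norm

On a group of Heisenberg type the Carnot–Carathéodory norm is known explicitly [9, Section 3]. For $(z,t)\neq0$ we have $h(z,t)=\rho$, where $\rho>0$ and $\theta\in[0,\pi]$ are uniquely determined by
$$|z|=\rho\,\frac{\sin\theta}{\theta},\qquad|t|=\rho^2\,\frac{2\theta-\sin2\theta}{8\theta^2}.\tag{3.1}$$
Moreover the quotient $4|t|/|z|^2=(2\theta-\sin2\theta)/(2\sin^2\theta)$ is an odd function of $\theta$ with positive derivative on $(-\pi,\pi)$.

**Lemma 7.** *(i) The norm $h$ is smooth on $\{z\ne0\}$. Near each point $(0,t)$ with $t\neq0$, it is a smooth function of $(|z|,t)$.*

*(ii) The vector $\lambda=\partial_th$ is a nonnegative multiple of $t$, and $|\lambda|=2\theta/\rho$. For $z\neq0$,*
$$\nabla h=\big(e^{\rho J_\lambda/2}z/|z|,\ \lambda\big),\qquad\widetilde\nabla h=\big(e^{-\rho J_\lambda/2}z/|z|,\ \lambda\big).$$

*(iii) The set $\{z\ne0\}$ is regular. If $|\xi|=1$ and $\rho|\lambda|<2\pi$, then $(\xi,\lambda)=\widetilde\nabla h(x)$ for a point $x$ with $h(x)=\rho$ and $\theta=\rho|\lambda|/2$.*

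*Proof.* For $z\neq0$, the norm $h=|z|\theta/\sin\theta$ is $|z|$ times a smooth even function of $|t|/|z|^2$, so it is smooth. At $\theta=\pi$ the map $(\rho,\theta)\mapsto(|z|,|t|)$ in (3.1) has nonzero Jacobian. This proves (i).

Differentiation of (3.1) gives
$$d\rho=\cos\theta\,d|z|+\frac{2\theta}\rho\,d|t|.$$
The two gradients equal $(\partial_zh\pm\frac12J_\lambda z,\lambda)$, and (ii) follows.

Finally, if $(\xi,\lambda)$ is either of the two gradients, then
$$z=\rho\,\frac{\sin\theta}\theta\,e^{\mp\rho J_\lambda/2}\xi,\qquad t=\rho^3\,\frac{2\theta-\sin2\theta}{16\theta^3}\,\lambda,\qquad\theta=\frac{\rho|\lambda|}2 .$$
The right-hand sides are smooth in $(\rho,\xi,\lambda)$. They give a smooth left inverse of $\Theta$, as well as the point required in (iii). ∎

## 4. Proof of the lower bounds

Let $\Gamma=\mathbb R^d\setminus\{0\}$ in the setting of Theorem 2. In the setting of Theorem 3, let
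$$\Gamma=\{(\xi,\lambda)\in\mathbb R^m\times\mathbb R^p:\xi\neq0\}.$$
The following estimate, proved in Section 6, says that the balls detect the frequencies in $\Gamma$.

**Proposition 8.** *Let $\widehat\psi\in C_c^\infty(\Gamma)$. For every finite signed measure $\sigma$ and every $R\geqslant1$,*
$$\|\sigma*\psi_R\|_2\lesssim R^{\frac{d+1}2}\mathcal E(\sigma)^{1/2}+R^{-1/2}e_\sigma(R).\tag{4.1}$$
*The constant is uniform when $\widehat\psi$ ranges over a bounded subset of $C_c^\infty(\Gamma)$.*

In the rest of this section,
$$\omega=\sum_{j=1}^N\delta_{x_j},\qquad\sigma=\omega-N\mu,\qquad\mathcal E=\mathcal E(\sigma).$$
Thus $|\sigma|=\omega+N\mu$, and the density of $N\mu$ has $L^2$ norm $\lesssim N$.

### 4.1. Nondegenerate norms

*Proof of Theorem 2(i).* Choose $\phi$ with $\widehat\phi\in C_c^\infty$ equal to $1$ on the unit ball, and put $\psi=\phi-\phi_{1/2}$. Then $\widehat\psi\in C_c^\infty(\Gamma)$. Let $R_0$ be a large constant and let $R=2^JR_0$. We have
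$$\phi_R=\phi_{R_0}+\sum_{j=1}^J\psi_{2^jR_0}.$$
By Lemma 4, (4.1) and (2.1),
$$e(R)\lesssim N+e(R_0)+R^{\frac{d+1}2}\mathcal E^{1/2}+R_0^{-1/2}e(R),$$
with a constant independent of $R_0$. We fix $R_0$ so that the last term can be absorbed. Then $e(R_0)\lesssim N$.

On the other hand, keeping only the diagonal terms in $\|\omega*\chi_{U_R}\|_2^2$ gives $e(R)^2\gtrsim NR^d$. Hence
$$NR^d\lesssim N^2+R^{d+1}\mathcal E .$$
Choosing $R\approx KN^{1/d}$ with $K$ large, we obtain $\mathcal E\gtrsim N/R\approx N^{1-1/d}$. ∎

### 4.2. The Carnot–Carathéodory norm

Now Proposition 8 misses the vertical frequencies. We first recover them, with a loss, from the small balls.

Fix $\phi(z,t)=\phi^{(1)}(z)\phi^{(2)}(t)$, where both factors have smooth Fourier transforms that equal $1$ on the unit ball and are supported in the ball of radius $2$.

**Lemma 9.** *If $M$ is large enough, then $e(M)^2\lesssim N^2+M^{Q+1/2}\mathcal E$.*

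*Proof.* For $\sqrt M\leqslant A\leqslant M$ put
$$k_{A,M}(z,t)=A^mM^pk(Az,Mt),\qquad U_{A,M}=\{A^2|z|^2+M^2|t|^2\leqslant1\}.$$
Since $U_MU_{A,M}\subseteq3U_{A,M}$, inequality (2.1) gives $e(U_{A,M})\lesssim e(M)$.

Let $r=A/M\leqslant1$ and $R=A^2/M\geqslant1$, and let $\sigma^r$ be the image of $\sigma$ under $D_{1/r}$. Changes of variables give
$$\|\sigma*k_{A,M}\|_2=r^{-Q/2}\|\sigma^r*k_R\|_2,\qquad e_\sigma(U_{A,M})=r^{-Q/2}e_{\sigma^r}(R),\qquad\mathcal E(\sigma^r)\leqslant r^{-Q-1}\mathcal E .$$
Put $\psi=\phi-\phi_{1/2,1}$, so that $\widehat\psi\in C_c^\infty(\Gamma)$. We apply (4.1) to $\sigma^r$. Since $r^{-2Q-1}R^{d+1}=M^{Q+1/2}R^{1/2-p}$, this yields
$$\|\sigma*\psi_{A,M}\|_2\lesssim R^{\frac14-\frac p2}\big(M^{Q+1/2}\mathcal E\big)^{1/2}+R^{-1/2}e(M).$$
In the same way, Lemma 4(i) gives $\|\sigma*\phi_{A,M}\|_2\lesssim e(U_{A,M})$.

Let $R_0$ be a large constant and $M\geqslant R_0$. Put $A_j=2^{-j}M$, and choose $J$ with $R_0\leqslant A_J^2/M<4R_0$. Then
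$$\phi_M=\phi_{A_J,M}+\sum_{j=0}^{J-1}\psi_{A_j,M}.$$
Lemma 4(iii) and the summation of two geometric series give
$$e(M)\lesssim N+e(U_{A_J,M})+\big(M^{Q+1/2}\mathcal E\big)^{1/2}+R_0^{-1/2}e(M).$$
We fix $R_0$ so that the last term can be absorbed.

The set $U_{A_J,M}$ is contained in a ball $B_s$ of comparable volume, with $s\approx M^{-1/2}$. Hence $e(U_{A_J,M})\lesssim e(B_s)$. For $s\leqslant\rho\leqslant2s\leqslant1$ we have
$$\big\||\sigma|*\chi_{B_s}\big\|_2\leqslant\|\sigma*\chi_{B_\rho}\|_2+CNs^Q.$$
Squaring and averaging in $\rho$, we get $e(B_s)^2\lesssim N^2+s^{-2Q-1}\mathcal E$. This completes the proof. ∎

*Proof of Theorem 3(i).* Let $K$ be a large constant, and define $L$ and $M$ by
$$L^{m+1}M^p=M^{Q+1/2},\qquad L^mM^p=KN.\tag{4.2}$$
Then $L=M^{(2d+1)/(2m+2)}=(KN)^\beta$. Since $1\leqslant p<m$, we have $M\leqslant L\leqslant M^2$.

Let $\varphi^{(1)}$ and $\varphi^{(2)}$ be majorants on $\mathbb R^m$ and $\mathbb R^p$. Let $w$ be a smooth probability density on the $m\times p$ matrices, supported in $\{\|W\|\leqslant1\}$. Put
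$$\varphi_W(z,t)=\varphi^{(1)}\big(L(z-Wt)\big)\,\varphi^{(2)}(Mt),\qquad\Psi=\int\varphi_W\,w(W)\,dW,$$
$$S=\langle\omega*\Psi,\omega\rangle=\sum_{i,j}\Psi(x_i^{-1}x_j).$$
Since $\Psi\geqslant0$ and $\Psi(0)\geqslant1$, we have $S\geqslant N$. We bound $S$ from above in three steps.

*Step 1. For $M\leqslant R\leqslant2L$,*
$$e(R)^2\lesssim N^2+R^pL^mS.\tag{4.3}$$

Fix $W$ and $g$. Consider the $n(g)=\omega(gU_R)$ points $g^{-1}x_j=(z_j,t_j)$ that lie in $U_R$. The vectors $z_j-Wt_j$ lie in a ball of radius $2/R$. This ball can be split into $O((L/R)^m)$ sets of diameter at most $1/L$. By the Cauchy–Schwarz inequality, $\gtrsim(R/L)^mn(g)^2$ ordered pairs $(i,j)$ fall in a common set.

For such a pair,
$$x_i^{-1}x_j=(z,t)=\big(z_j-z_i,\ t_j-t_i-\tfrac12[z_i,z_j]\big),\qquad|[z_i,z_j]|\leqslant M^{-2}\leqslant1/L .$$
Hence $|z-Wt|\leqslant3/L$ and $|t|\leqslant3/M$, so that $\varphi_W(x_i^{-1}x_j)\geqslant1$. Each pair is counted only for $g$ in a set of measure at most $|U_R|$. Integrating in $g$ and then in $W$, we obtain
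$$\int n(g)^2dg\lesssim(L/R)^mR^{-d}S.$$
Since $e(R)^2\lesssim N^2+R^{2d}\int n(g)^2dg$, this proves (4.3).

*Step 2. Decomposition of $\Psi$.*

For $\xi\neq0$, let $w_\xi$ be the density of the image of $w$ under the map $W\mapsto-W^T\xi\in\mathbb R^p$. This map is a submersion, so $w_\xi(v)$ is smooth in $(\xi,v)$. It is homogeneous of degree $-p$ in $(\xi,v)$ and vanishes for $|v|>|\xi|$. We have
$$\begin{aligned}\widehat\Psi(\xi,\lambda)&=L^{-m}M^{-p}\,\widehat{\varphi^{(1)}}(\xi/L)\int\widehat{\varphi^{(2)}}\Big(\frac{\lambda+W^T\xi}M\Big)w(W)\,dW\\&=L^{-m}\,\widehat{\varphi^{(1)}}(\xi/L)\int\widehat{\varphi^{(2)}}(v)\,w_\xi(\lambda-Mv)\,dv .\end{aligned}$$
Let $R_j=2^jM$, and choose $J$ with $L\leqslant R_J<2L$. On the support of $\widehat\Psi$,
$$1=\widehat{\phi^{(1)}}(\xi/M)+\sum_{j=1}^J\Big(\widehat{\phi^{(1)}}(\xi/R_j)-\widehat{\phi^{(1)}}(2\xi/R_j)\Big).$$
We use the first formula for $\widehat\Psi$ in the first term, and the second formula in the others. This gives
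$$\Psi=L^{-m}M^{-p}\,\psi^0_M+\sum_{j=1}^JL^{-m}R_j^{-p}\,\psi^j_{R_j}.\tag{4.4}$$
Here $\widehat{\psi^0}$ lies in a fixed bounded subset of $C_c^\infty(\mathbb R^d)$. For $j\geqslant1$, the functions $\widehat{\psi^j}$ are supported in $\{\frac12\leqslant|\xi|\leqslant2,\ |\lambda|\leqslant3\}$ and have uniformly bounded derivatives of every order.

*Step 3. Conclusion.*

Choose a real function $\widehat\gamma\in C_c^\infty(\Gamma)$ equal to $1$ on that common support. Then $\tilde\gamma=\gamma$. For $j\geqslant1$ and $R=R_j$, Lemma 4(ii) gives $\psi^j_R=\psi^j_R*\tilde\gamma_R+O_R(R^{-1/2})$. By Lemma 4(i), Proposition 8 and (4.3),
$$\begin{aligned}|\langle\omega*\psi^j_R,\omega\rangle|&\leqslant\|\omega*\psi^j_R\|_2\,\|\omega*\gamma_R\|_2+CR^{-1/2}e(R)^2\\&\lesssim N^2+R^{d+1}\mathcal E+R^{p-1/2}L^mS .\end{aligned}$$
By Lemma 4(i) and Lemma 9,
$$|\langle\omega*\psi^0_M,\omega\rangle|\lesssim N^2+M^{Q+1/2}\mathcal E.$$
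We insert these bounds in (4.4), sum the geometric series and use (4.2):
$$S\lesssim L^{-m}M^{-p}\big(N^2+M^{Q+1/2}\mathcal E\big)+L\mathcal E+M^{-1/2}S\lesssim\frac NK+L\mathcal E+M^{-1/2}S .$$
The constants do not depend on $K$, and $M$ is large when $K$ is large. Since $N\leqslant S<\infty$, a large fixed $K$ gives $\mathcal E\gtrsim N/L\approx N^{1-\beta}$. ∎

## 5. Upper bounds for the minimal quadratic discrepancy

### 5.1. Sampling

The following form of jittered sampling applies to singular measures, and to both kinds of norm. Fix a half-open cube, and call *dyadic* the cubes obtained from it by repeated bisection.

**Lemma 10.** *Let $\nu$ be a probability measure on the fixed cube. Let $n(s)$ be the number of dyadic cubes of side $s$ with positive measure. For every dyadic side length $s_0$,*
$$\Delta_N(\nu)\lesssim Ns_0+\sum_{s>s_0}s\,n(s),$$
*where the sum is over dyadic side lengths and the constant does not depend on $\nu$.*

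*Proof.* List the dyadic cubes $I$ of side $s_0$ so that those contained in any larger dyadic cube are consecutive. Assign to them consecutive subintervals of $[0,N]$, of lengths $N\nu(I)$. Let $c_{j,I}$ be the length of the intersection of $[j-1,j]$ with the interval assigned to $I$, and put
$$\nu_j=\sum_{\nu(I)>0}c_{j,I}\,\frac{\nu|_I}{\nu(I)} .$$
These are probability measures, and $\sum_j\nu_j=N\nu$.

Let $I_j$ be the smallest dyadic cube of side at least $s_0$ that carries $\nu_j$. If its side exceeds $s_0$, then $(j-1,j)$ contains one of the $2^d-1$ points separating the intervals of its children. Hence at most $2^dn(s)$ of the cubes $I_j$ have side $s>s_0$.

Choose the points $x_j$ independently, with laws $\nu_j$. Adding the variances, we find that the expected value of $\mathcal E(\sum\delta_{x_j}-N\nu)$ equals
$$\frac12\sum_j\iint\bigg(\int_0^1|xB_\rho\,\triangle\,yB_\rho|\,d\rho\bigg)d\nu_j(x)\,d\nu_j(y).$$
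Put $h_1=\min(h,1)$. The norm is locally Lipschitz away from $0$, and the components of $\widetilde\nabla h$ are homogeneous of degrees $1-a_i>-Q$. Thus $\widetilde\nabla h_1\in L^1$. The inner integral equals
$$\int_G|h_1(y^{-1}xu)-h_1(u)|\,du\leqslant|y^{-1}x|\,\|\widetilde\nabla h_1\|_1\lesssim|x-y|.$$
The expected value is therefore $\lesssim\sum_j\operatorname{diam}I_j$, and the lemma follows. ∎

*Proof of Theorem 2(ii).* Apply Lemma 10 to $\mu$, with $n(s)\lesssim s^{-d}$ and $s_0\approx N^{-1/d}$. ∎

### 5.2. Stacks of horizontal discs

In this subsection $h$ is the Carnot–Carathéodory norm. We need the following estimate, which is proved in Section 7.

**Proposition 11.** *There exists $\varepsilon_0>0$ with the following property. Let $0<\varepsilon\leqslant\varepsilon_0$, $z_0\in\mathbb R^m$ and $|\lambda|\geqslant\varepsilon^{-2}$. Let $b$ be a smooth function supported in $\{|z-z_0|\leqslant\varepsilon\}$, with $|\partial_z^\alpha\partial_t^{\alpha'}b|\leqslant C_{\alpha,\alpha'}\varepsilon^{-|\alpha|}$ on $B_2$. Then*
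$$I=\int_{B_1}b(z,t)\,e^{i\lambda\cdot(t-\frac12[z_0,z])}\,dz\,dt\tag{5.1}$$
*satisfies $|I|\lesssim|\lambda|^{-m-\frac{p+1}2}$ if $|z_0|\leqslant2\varepsilon$. If $|z_0|>2\varepsilon$, then $|I|\leqslant C_K|\lambda|^{-K}$ for every $K$.*

**Lemma 12.** *Let $\mu$ have density $f\in C_c^\infty(G)$, and let $M$ be large. There is a probability measure $\nu$, supported in $\operatorname{supp}f$, such that*
$$\mathcal E(\nu-\mu)\lesssim M^{-Q-1/2},\qquad n(s)\lesssim M^ps^{-m}.$$

*Proof.* Put $r=M^{-1/2}$. Choose a smooth function $\vartheta\geqslant0$, supported in $[-1,1]^m$, whose integer translates sum to $1$. For $a\in r\mathbb Z^m$ put
$$f_a(z,t)=f(z,t)\,\vartheta\big((z-a)/r\big).$$
Let $u_a$ be independent and uniformly distributed in $[0,r^2)^p$. Define $\nu^0=\sum_a\nu_a$, where
$$\nu_a(E)=r^{2p}\sum_{u\in u_a+r^2\mathbb Z^p}\int_{\mathbb R^m}(\chi_Ef_a)\big(z,\,u+\tfrac12[a,z]\big)\,dz .$$

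The measure $\nu^0$ is carried by $O(r^{-Q})$ discs of dimension $m$, radius $O(r)$ and bounded slope. For $s\leqslant r$ these discs meet $O(r^{-Q}(r/s)^m)=O(M^ps^{-m})$ dyadic cubes of side $s$. For $s>r$ we have $n(s)\lesssim s^{-d}\leqslant M^ps^{-m}$. This is the required bound for $n(s)$.

As a function of $u_a$, the quantity $\nu_a(E)$ is periodic, with Fourier coefficients
$$I_{a,\lambda}(E)=\int_Ef_a(z,t)\,e^{-i\lambda\cdot(t-\frac12[a,z])}\,dz\,dt,\qquad\lambda\in2\pi r^{-2}\mathbb Z^p .$$
The coefficients with $\lambda=0$ sum to $\mu(E)$. By independence and Parseval's identity,
$$\mathbb E\,|(\nu^0-\mu)(E)|^2=\sum_a\sum_{\lambda\neq0}|I_{a,\lambda}(E)|^2.\tag{5.2}$$
We take $E=gB_\rho$, with $g=(z_g,t_g)$ and $\rho\leqslant1$. Only points $g$ in a fixed compact set contribute.

Suppose first that $\rho\leqslant\sqrt m\,r/\varepsilon_0$. Then $E$ meets the supports of $O(1)$ functions $f_a$. For each of these, $t-\frac12[a,z]$ varies by $O(r^2)$ on $E$. Thus $E$ meets $O(1)$ discs, each of mass $O(r^Q)$. Hence $|(\nu^0-\mu)(E)|\lesssim r^Q$.

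Suppose next that $\rho>\sqrt m\,r/\varepsilon_0$. The substitution $x=gD_\rho y$ shows that $|I_{a,\lambda}(E)|=\rho^Q|I|$. Here $I$ is the integral (5.1) with frequency $-\rho^2\lambda$ and
$$z_0=\frac{a-z_g}\rho,\qquad\varepsilon=\frac{\sqrt m\,r}\rho,\qquad b(y)=f_a(gD_\rho y).$$
The hypotheses of Proposition 11 hold uniformly. The condition $|z_0|\leqslant2\varepsilon$ holds for $O(1)$ values of $a$, and $I\ne0$ for $O((\rho/r)^m)$ values. For large $K$, the sum in (5.2) is therefore
$$\lesssim\rho^{2Q}\sum_{\lambda\neq0}\Big(|\rho^2\lambda|^{-2m-p-1}+(\rho/r)^m|\rho^2\lambda|^{-2K}\Big)\lesssim r^{2Q}(\rho/r)^{-2(m-p+1)}\leqslant r^{2Q}(\rho/r)^{-4}.$$

Integrating the two bounds in $g$ and $\rho$ gives $\mathbb E\,\mathcal E(\nu^0-\mu)\lesssim r^{2Q+1}$. We fix a realization with $\mathcal E(\nu^0-\mu)\lesssim r^{2Q+1}=M^{-Q-1/2}$.

It remains to normalize the mass. We have
$$\int_G(\nu^0-\mu)(gB_\rho)\,dg=|B_\rho|\,\big(\nu^0(G)-1\big),$$
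and the integrand is supported in a fixed compact set. By the Cauchy–Schwarz inequality, $|\nu^0(G)-1|^2\lesssim r^{2Q+1}$. Since $\mathcal E^{1/2}$ is a seminorm, bounded on probability measures, $\nu=\nu^0/\nu^0(G)$ has the required properties. ∎

*Proof of Theorem 3(ii).* We may assume that $N$ is large. Define $L$ and $M$ by (4.2) with $K=1$, and let $\nu$ be given by Lemma 12. Since $m\geqslant2$, Lemma 10 with $s_0\approx1/L$ gives
$$\Delta_N(\nu)\lesssim N/L+M^pL^{m-1}=2N/L.$$
Therefore
$$\Delta_N(\mu)\leqslant2\Delta_N(\nu)+2N^2\mathcal E(\nu-\mu)\lesssim\frac NL+N^2M^{-Q-1/2}=\frac{2N}L=2N^{1-\beta}.\qquad∎$$

## 6. Estimate for the frequency pieces in (4.1)

We first invert a Radon transform whose amplitude is supported in a regular set. We then compare that transform with the discrepancy.

### 6.1. The inversion

Let $a$ be a real smooth function with compact support in a regular set. Let $0\leqslant\eta\in C_c^\infty(0,\infty)$. Put
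$$u_\tau=a\,e^{i\tau h},\qquad\mathcal A_R(\sigma)=R^d\int\eta(\tau)\,\|\sigma*u_{R\tau}\|_2^2\,d\tau,$$
$$\Gamma_{a,\eta}=\big\{\tau\widetilde\nabla h(x):\ \eta(\tau)a(x)\neq0\big\}.$$

**Lemma 13.** *The set $\Gamma_{a,\eta}$ is open. If $\widehat\psi\in C_c^\infty(\Gamma_{a,\eta})$ and $R\geqslant1$, then*
$$\|\sigma*\psi_R\|_2\lesssim\mathcal A_R(\sigma)^{1/2}+R^{-1/2}e(R).$$
*The constant is uniform on bounded subsets of $C_c^\infty(\Gamma_{a,\eta})$.*

*Proof.* Put $F_y(x)=h(yx)-h(x)$, and consider the kernel
$$k^R(y)=R^d\int\eta(\tau)\,u_{R\tau}*\tilde u_{R\tau}(y)\,d\tau=R^d\iint\eta(\tau)\,a(yx)\,a(x)\,e^{iR\tau F_y(x)}\,dx\,d\tau .$$

*Decay of the kernel.* Suppose that $x$ and $yx$ belong to $\operatorname{supp}a$. Every $x$-derivative of $F_y$ is then $O(|y|)$. By left invariance,
$$\big(F_y(x),\nabla F_y(x)\big)=\Theta(yx)-\Theta(x).$$
An injective immersion is bi-Lipschitz on compact sets, so this vector has length $\gtrsim|y|$. Hence the phases $\tau F_y(x)/|y|$ have bounded derivatives, and their gradients in $(x,\tau)$ are bounded below on the support of the amplitude. Repeated integration by parts [13, Theorem 7.7.1] gives $k^R=O_R(1)$.

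*The main term.* Let
$$k(y)=\iint\eta(\tau)\,a(x)^2\,e^{i\tau\widetilde\nabla h(x)\cdot y}\,dx\,d\tau .$$
We claim that $(x,\tau)\mapsto\tau\widetilde\nabla h(x)$ is a submersion. Let $y$ be orthogonal to the range of its differential at $(x,\tau)$, and let $Y$ be the right-invariant vector field with value $y$ at $0$. Then $Yh(x)=0$ and $\nabla(Yh)(x)=0$. Left- and right-invariant fields commute, so $Y\Theta(x)=0$. Since $\Theta$ is an immersion, $y=0$. This proves the claim.

It follows that $\Gamma_{a,\eta}$ is open. Moreover, the image of the measure $\eta a^2\,dx\,d\tau$ under this map has a smooth compactly supported density, which is positive on $\Gamma_{a,\eta}$. That density equals $(2\pi)^{-d}\,\widehat k$. In particular $k$ is a Schwartz function.

We have $F_y(x)=\widetilde\nabla h(x)\cdot y+O(|y|^2)$ and $a(yx)=a(x)+O(|y|)$. Hence
$$|k^R(y)-k_R(y)|\lesssim R^{d-1}(1+R|y|)^2.$$
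Both kernels are $O_R(1)$, so taking a geometric mean gives
$$k^R=k_R+O_R(R^{-1/2}).\tag{6.1}$$

*Conclusion.* Let $F\in L^2$. By the Cauchy–Schwarz inequality,
$$|\langle\sigma*k^R,F\rangle|=\Big|R^d\int\eta(\tau)\,\langle\sigma*u_{R\tau},F*u_{R\tau}\rangle\,d\tau\Big|\leqslant\mathcal A_R(\sigma)^{1/2}\mathcal A_R(F)^{1/2}.$$
Also $\mathcal A_R(F)=\langle F*k^R,F\rangle\leqslant\|k^R\|_1\|F\|_2^2\lesssim\|F\|_2^2$. Therefore $\|\sigma*k^R\|_2\lesssim\mathcal A_R(\sigma)^{1/2}$.

Define $\gamma$ by $\widehat\gamma=\widehat\psi/\widehat k\in C_c^\infty$. By (6.1) and Lemma 4(ii),
$$\psi_R=k^R*\gamma_R+O_R(R^{-1/2}).$$
Young's inequality and Lemma 4(i) complete the proof. ∎

### 6.2. Proof of Proposition 8

Let $q\in C_c^\infty(0,1)$ be real. For any homogeneous norm,
$$q(h)e^{i\tau h}=-\int_0^1\big(q'(\rho)+i\tau q(\rho)\big)e^{i\tau\rho}\,\chi_{B_\rho}\,d\rho .$$
We convolve with $\sigma$ and apply Plancherel's theorem in $\rho$, for each fixed $g$. This gives
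$$R^d\int\eta(\tau)\,\big\|\sigma*\big(q(h)e^{iR\tau h}\big)\big\|_2^2\,d\tau\lesssim R^{d+1}\mathcal E(\sigma).\tag{6.2}$$

*Nondegenerate norms.* Take $a=q(h)$ with $q(1/2)=1$. By Lemma 5, the support of $a$ lies in a regular set. By the same lemma, $\Gamma_{a,\eta}$ contains any given compact subset of $\mathbb R^d\setminus\{0\}$, provided $\eta$ is positive on a long enough interval. Lemma 13 and (6.2) now give (4.1).

*The Carnot–Carathéodory norm.* Here we must remove the axis $z=0$, where $h$ is singular. Choose $C_0>1$ such that
$$\operatorname{supp}\widehat\psi\subset\{C_0^{-1}<|\xi|<C_0,\ |\lambda|<C_0\},$$
and put $\rho_0=1/(4C_0^2)$. We choose three cutoffs.

- The function $\eta$ is positive exactly on $(C_0^{-1},C_0)$.
- The function $q$ is supported in $(\rho_0/2,2\rho_0)$, and $q(\rho_0)=1$.
- The smooth function $\zeta(z)$ vanishes near $z=0$ and equals $1$ for $|z|\geqslant\rho_0/\pi$.

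By (3.1), $\zeta=1$ at all points where $h\geqslant\rho_0/2$ and $\theta\leqslant\pi/2$. Put $a=q(h)\zeta$ and write
$$q(h)e^{i\tau h}=u_\tau+v_\tau,\qquad v_\tau=q(h)(1-\zeta)e^{i\tau h}.$$
The support of $a$ lies in the regular set $\{z\neq0\}$. If $(\xi,\lambda)\in\operatorname{supp}\widehat\psi$, Lemma 7(iii) gives a point $x$ with
$$h(x)=\rho_0,\qquad\widetilde\nabla h(x)=(\xi,\lambda)/|\xi|,\qquad\theta\leqslant1/8.$$
Thus $\operatorname{supp}\widehat\psi\subset\Gamma_{a,\eta}$.

Let $\kappa$ be a real Schwartz function on $\mathbb R^p$ such that $\widehat\kappa=1$ for $|\lambda|\leqslant C_0$ and $\widehat\kappa=0$ for $|\lambda|\geqslant2C_0$. Let $\kappa^R$ be the measure $R^p\kappa(Rt)\,dt$ on the centre $\{z=0\}$, and put $\sigma'=\sigma*\kappa^R$. Convolution with $\kappa^R$ acts only in $t$ and commutes with all convolutions. Hence
$$\sigma'*\psi_R=\sigma*\psi_R,\qquad\mathcal E(\sigma')\lesssim\mathcal E(\sigma),\qquad e_{\sigma'}(R)\lesssim e_\sigma(R).$$

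On the support of $q(h)(1-\zeta)$ we have $\theta\geqslant\pi/2$. There $h$ is smooth in $t$, uniformly in $z$, by Lemma 7(i). For $\tau\in\operatorname{supp}\eta$, Lemma 7(ii) gives
$$\tau|\partial_th|\geqslant\frac{\pi}{2C_0\rho_0}=2\pi C_0.$$
We can therefore integrate by parts in $t$. For every $K$, the function
$$\lambda\mapsto\int v_{R\tau}(z,t)e^{-i\lambda\cdot t}dt$$
and each of its derivatives are $O(R^{-K})$ on $\{|\lambda|\leqslant2C_0R\}$, uniformly in $z$. This function vanishes for $|z|>1$. It follows that $\kappa^R*v_{R\tau}=O_1(R^{-K})$ for every $K$. By Lemma 4(i) and (2.1),
$$\|\sigma'*v_{R\tau}\|_2\lesssim R^{-K}e_\sigma(R).$$
Together with (6.2) for $\sigma'$, this gives
$$\mathcal A_R(\sigma')\lesssim R^{d+1}\mathcal E(\sigma)+R^{-1}e_\sigma(R)^2 .$$
Lemma 13, applied to $\sigma'$, proves (4.1).

In both cases the cutoffs depend only on a compact set containing $\operatorname{supp}\widehat\psi$. This gives the stated uniformity. ∎

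## 7. Estimate for the oscillatory integral in (5.1)

*Proof of Proposition 11.* We may assume that $|z_0|\leqslant2$, since otherwise $I=0$. Put
$$\lambda'=\lambda/|\lambda|,\qquad\Phi=\lambda'\cdot\big(t-\tfrac12[z_0,z]\big),\qquad T=\lambda'\cdot\partial_t .$$
Take a fixed smooth cutoff that equals $1$ on $B_{1/2}$ and is supported in the interior of $B_1$. The corresponding part of $I$ is $O(|\lambda|^{-K})$, by integration by parts in $t$. After a second fixed cutoff, we may assume that $b$ is supported in $\{1/2\leqslant h\leqslant2\}$.

Let $X_j=\partial_{z_j}+\frac12[z,e_j]\cdot\partial_t$, $1\leqslant j\leqslant m$, be the horizontal left-invariant fields. On $\{z\neq0\}$ define
$$V=T-(Th)\sum_{j=1}^m(X_jh)\,X_j .$$
By Lemma 7(ii), $\sum_j(X_jh)^2=1$, so that $Vh=0$. On the support of $b$ we have
$$|Th|\leqslant4\pi,\qquad X_j\Phi=\tfrac12\lambda'\cdot[z-z_0,e_j]=O(\varepsilon).$$
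Hence $V\Phi=1+O(\varepsilon)\geqslant1/2$ there, if $\varepsilon_0$ is small.

For $\delta>0$, let $\mathcal S_\delta$ denote the class of smooth functions $b'$ that are supported in
$$\{1/2\leqslant h\leqslant2,\ \ |z-z_0|\leqslant\varepsilon,\ \ |z|\geqslant\delta\}$$
and satisfy $|\partial_z^\alpha\partial_t^{\alpha'}b'|\lesssim\delta^{-|\alpha|}$ for all $\alpha,\alpha'$. By Lemma 7(i), the coefficients of $V/V\Phi$ satisfy the same derivative bounds on this set. Since $V$ is tangent to $\partial B_1$, integration by parts produces no boundary term:
$$\int_{B_1}b'\,e^{i|\lambda|\Phi}=\frac i{|\lambda|}\int_{B_1}\operatorname{div}\Big(\frac{b'\,V}{V\Phi}\Big)e^{i|\lambda|\Phi}.$$
After $K$ repetitions we obtain, for $b'\in\mathcal S_\delta$,
$$\int_{B_1}b'\,e^{i|\lambda|\Phi}=(\delta|\lambda|)^{-K}\int_{B_1}b''\,e^{i|\lambda|\Phi},\qquad b''\in\mathcal S_\delta,\quad\operatorname{supp}b''\subseteq\operatorname{supp}b'.\tag{7.1}$$

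If $|z_0|>2\varepsilon$, then $b\in\mathcal S_\varepsilon$. Since $\varepsilon|\lambda|\geqslant|\lambda|^{1/2}$, formula (7.1) gives the required rapid decay.

Now let $|z_0|\leqslant2\varepsilon$. On the support of $b$ we have $|z|\leqslant3\varepsilon\leqslant1/2$. For such $z$, the section $\{t:(z,t)\in B_1\}$ is a Euclidean ball of radius $\approx1$, because $h$ increases with $|t|$. The Fourier transform of the characteristic function of such a ball is $O\big((1+|\lambda|)^{-(p+1)/2}\big)$. The same bound holds after multiplication by a function with bounded support and bounded derivatives of every order, since this convolves the transform with a rapidly decreasing function.

We split $b$ by a dyadic partition of unity in $|z|$. One piece is supported in $\{|z|\leqslant2/|\lambda|\}$. Integrating first in $t$, we see that it contributes $O\big(|\lambda|^{-m-(p+1)/2}\big)$. The other pieces belong to $\mathcal S_\delta$ and are supported in $\{\delta\leqslant|z|\leqslant4\delta\}$, where $\delta=2^j/|\lambda|\leqslant3\varepsilon$ and $j\geqslant0$. For each of them we apply (7.1) with $K=m+1$ and then integrate first in $t$. Altogether,
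$$|I|\lesssim|\lambda|^{-\frac{p+1}2}\Big(|\lambda|^{-m}+\sum_{j\geqslant0}2^{-j(m+1)}\big(2^j/|\lambda|\big)^m\Big)\lesssim|\lambda|^{-m-\frac{p+1}2}.\qquad∎$$
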